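\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\title[Characterizing the boundary Harnack inequality]{A characterization of the boundary Harnack inequality for the linearized Monge-Amp\`ere equations and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the convex potentials $\phi$ for which the linearized Monge-Amp\`ere equation satisfies the boundary Harnack inequality, in its comparison form, uniformly on sections. The characterization consists of two affine invariant conditions on volumes of sections. It assumes no regularity of the convex domain, no quadratic separation and no bound on $\det D^2\phi$. It contains the theorem of N.~Q.~Le and applies to optimal transport between nonsmooth convex domains. At a fixed scale, we prove the inequality for zero boundary values on a large class of nonsmooth domains, and for $C^{2,\beta}$ data. On strictly convex domains, pinching of $\det D^2\phi$ alone suffices at a fixed scale if and only if $n=2$.
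\end{abstract}
\maketitle

\section{Introduction}

Let $\phi$ be a convex function on a bounded convex domain $\Om\subset\R^n$, and let $\Phi=(\Phi^{ij})$ be the cofactor matrix of $D^2\phi$. We study the boundary behavior of nonnegative solutions of
$$L_\phi u:=-\sum_{i,j=1}^n\Phi^{ij}u_{ij}=0.$$
This operator is affine invariant and may degenerate, so its estimates are naturally stated on the sections of $\phi$. Caffarelli and Guti\'errez \cite{CG} proved the interior Harnack inequality on sections when
\begin{equation}\label{pinch}
0<\lambda\le\det D^2\phi\le\Lambda .
\end{equation}
Maldonado \cite{M} extended it to doubling Monge-Amp\`ere measures.

The boundary counterpart is due to Le \cite{L1}. He obtained affine invariant versions of the Carleson estimate and of the comparison theorems of \cite{CFMS,B}. Besides \eqref{pinch}, he assumed that $\phi$ is Lipschitz and that, for some $\rho>0$,
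\begin{gather}
\Om\subset B_{1/\rho}\ \text{has an interior tangent ball of radius $\rho$ at each boundary point},\label{ball}\\
\rho|y-x|^2\le\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)\le\rho^{-1}|y-x|^2\quad\text{for }x,y\in\p\Om.\label{sep}
\end{gather}
His proof rests on Savin's localization theorem \cite{S} and on the boundary gradient estimates of Le and Savin \cite{LS}, which need these hypotheses. Condition \eqref{ball} excludes corners, and the standard criterion for \eqref{sep} requires uniform convexity and $C^3$ data. Recent global estimates for $L_\phi$, such as \cite{GL,CGLWZ}, remain in this framework. We know of no extension of Le's theorem beyond it.

In this paper we replace \eqref{pinch}--\eqref{sep} by two geometric conditions that are both sufficient and necessary. The result is analogous to Aikawa's characterization of uniform domains by the boundary Harnack principle for the Laplacian, under a capacity density condition \cite{A}. The general theorems for Dirichlet spaces \cite{BM,Ch} assume a Harnack inequality in an ambient space, across the boundary. Here the operator is given only in $\Om$, and the required thickness of the boundary has to be extracted from convexity. We also treat Dirichlet problems for which \eqref{sep} is unavailable, and we show that \eqref{pinch} alone is not enough.

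Section \ref{s:main} states the results. Sections \ref{s:tools} and \ref{s:geom} develop the geometry of sections. Sufficiency is proved in Section \ref{s:suff} and necessity in Section \ref{s:nec}. Section \ref{s:app} contains the applications and the counterexample.

\section{Statement of the main results}\label{s:main}

Our only standing assumption is
\begin{equation}\label{stand}
n\ge2,\quad \Om\subset\R^n\text{ is a bounded convex domain},\quad \phi\in C(\Ob)\cap C^\infty(\Om),\quad D^2\phi>0\text{ in }\Om.
\end{equation}
As in \cite{L1}, interior smoothness is only qualitative. For $x\in\Om$, $y\in\Ob$ and $t>0$, put
$$\delta(x,y)=\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x),\qquad S(x,t)=\{y\in\Ob:\delta(x,y)<t\}.$$
The set $S=S(x,t)$ is the \emph{section} with center $x$ and height $t$, and we write $S_a=S(x,at)$. The maximal interior section at $x$ is
$$W(x)=S(x,\bar h(x)),\qquad \bar h(x)=\min_{\p\Om}\delta(x,\cdot).$$
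A point $z$ is \emph{$\eta$-deep} in a convex set $S$ if $z+\eta(S-S)\subset S$. For example, the barycenter is $c(n)$-deep. A \emph{solution} always means a solution of $L_\phi u=0$. A function $u\ge0$ is \emph{admissible} in $S$ if it is continuous on $S$, is a solution in $S\cap\Om$, and vanishes on $S\cap\p\Om$.

The property that we characterize is the comparison theorem on sections.

\begin{itemize}
\item[(BH)] There are $\tau\in(0,1)$ and constants $M_\eta$, $\eta>0$, such that
$$\sup_{S_\tau\cap\Om}\frac uv\le M_\eta\frac{u(P)}{v(P)}$$
whenever $S$ is a section, $u$ is admissible in $S$, $v$ is a positive solution in $S\cap\Om$, and $P$ is $\eta$-deep in $S_\tau$.
\end{itemize}
The case $v=1$ is the Carleson estimate. The two geometric conditions are the following.
\begin{itemize}
\item[(G1)] There are $\tau,\kappa\in(0,1)$ such that, for every section $S$, each section $R$ centered in $S_\tau\cap\Om$ with $|R|\le\kappa|S|$ is contained in $S$.
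\item[(G2)] There are constants $\kappa_\eta>0$, $\eta>0$, such that $|W(z)|\ge\kappa_\eta|S|$ whenever $z$ is $\eta$-deep in a section $S$.
\end{itemize}

We call a constant \emph{universal} if it depends only on $n$ and on the constants in the hypotheses in force. The letters $c,C,\gamma$ denote positive universal constants, and a subscript indicates a further dependence. \emph{Deep} means $\eta$-deep for a universal $\eta$.

\begin{theorem}[Characterization]\label{main}
Assume \eqref{stand}. Then {\rm(BH)} holds if and only if {\rm(G1)} and {\rm(G2)} hold. The constants on each side depend only on $n$ and those on the other side. In the ``if'' direction, {\rm(BH)} holds with the same $\tau$ as {\rm(G1)}.
\end{theorem}

\begin{cor}[H\"older continuity of quotients]\label{holder}
Assume {\rm(G1)} and {\rm(G2)}. Let $u,v$ be admissible in $S$, with $v>0$ in $S\cap\Om$, and let $P$ be $\eta$-deep in $S_\tau$. Then
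$$\osc_{S_\e\cap\Om}\frac uv\le C_\eta\,\e^\gamma\,\frac{u(P)}{v(P)}\qquad\text{for }0<\e\le\tau .$$
\end{cor}

\begin{cor}\label{examples}
Assume \eqref{pinch}. Then {\rm(BH)} holds for every $\tau<1$, also for sections centered on $\p\Om$, in each of the following cases:
\begin{itemize}
\item[(a)] $\phi$ is Lipschitz and \eqref{ball}, \eqref{sep} hold;
\item[(b)] $\nabla\phi(\Om)$ is bounded and convex, and $|S(x_0,t)|\ge ct^{n/2}$ for $x_0\in\p\Om$ and $t\le1$.
\end{itemize}
The volume bound in {\rm(b)} is automatic if $\det D^2\phi$ is constant, if $n=2$, or if $\Om$ and $\nabla\phi(\Om)$ are $C^{1,1}$.
\end{cor}

Case (a) contains \cite[Theorems 2.1 and 2.3]{L1}. Case (b) includes the optimal transport between the uniform measures on any two bounded convex domains, for instance polytopes.

We next consider the inequality at a fixed scale. Let $x_0\in\p\Om$, $r>0$ and $P\in\Om\cap B_r(x_0)$. We ask for a constant $M$ such that
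\begin{equation}\label{fixed}
\sup_{\Om\cap B_{r/2}(x_0)}\frac uv\le M\frac{u(P)}{v(P)}
\end{equation}
for all solutions $u\ge0$, $v>0$ in $\Om\cap B_r(x_0)$ with $u$ vanishing continuously on $\p\Om\cap B_r(x_0)$. A \emph{cap of height $s$} is a set $\Om\cap\{\ell\le s\}$, where $\ell$ is the distance to a supporting hyperplane of $\Om$. Let $\omega(s)$ be the largest diameter of such a cap. Thus $\Om$ is strictly convex exactly when $\omega(0+)=0$.

\begin{theorem}[Dirichlet problems]\label{dirichlet}
Assume \eqref{pinch} and one of the following:
\begin{itemize}
\item[(a)] $\phi=0$ on $\p\Om$, and $\sum_{j\ge1}\omega(e^{-2^j})<\infty$;
\item[(b)] $\Om$ is uniformly convex, and $\p\Om$ and $\phi|_{\p\Om}$ are $C^{2,\beta}$ for some $\beta>0$.
\end{itemize}
Then \eqref{fixed} holds with $M$ depending only on $n,\lambda,\Lambda,\Om,\phi|_{\p\Om},r$ and $\dist(P,\p(\Om\cap B_r(x_0)))$.
\end{theorem}

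The condition in (a) requires no smoothness. It holds for intersections of balls of a fixed radius, and even when $\omega(s)\le C(\log\log\frac1s)^{-2}$ for small $s$.

\begin{theorem}[Pinching alone]\label{alone}
\begin{itemize}
\item[(i)] If $n=2$, $\Om$ is strictly convex and \eqref{pinch} holds, then \eqref{fixed} holds with a constant that may depend on $\phi$.
\item[(ii)] For each $n\ge3$ there are a smooth uniformly convex domain $\Om$ with $0\in\p\Om$, and a function $\phi$ with Lipschitz boundary values satisfying \eqref{stand} and \eqref{pinch}, with the following property. For each small $r$ there are positive solutions $u_j$ in $\Om\cap B_r$, vanishing on $\p\Om\cap B_r$, and points $z_j\to0$, such that $u_j(z_j)/u_j(P)\to\infty$ for every $P\in\Om\cap B_r$.
\end{itemize}
\end{theorem}

\begin{remark}
Some strict convexity is needed in Theorem \ref{dirichlet}(a); see Remark \ref{facet}. Unlike Theorem \ref{main}, Theorem \ref{dirichlet} is not claimed to be optimal. For $n\ge3$ we do not know whether strict convexity alone suffices in (a), or where the threshold between Lipschitz and $C^{2,\beta}$ data lies in (b).
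\end{remark}

\section{Sections and the interior Harnack inequality}\label{s:tools}

The volume $|S(x,t)|$ is continuous in $t$ and tends to $0$ with $t$. By convexity,
\begin{equation}\label{dil}
S_a\subset x+a(S-x),\qquad |S_a|\le a^n|S|\qquad\text{for }S=S(x,t),\ a\ge1 .
\end{equation}
Conditions (BH), (G1) and (G2) are invariant under affine changes of variables and under multiplication of $\phi$ by a positive constant. We \emph{normalize} a convex set by placing it between concentric balls of radii $1$ and $n$, using John's lemma. In a normalized set $S$, being $\eta$-deep means having distance at least $\eta$ from $\p S$, up to dimensional factors. Moreover, a convex subset of volume $\kappa$ contains a ball of radius $c(n)\kappa$. This gives two facts, which we use freely.
\begin{itemize}
\item If $z$ is $\eta$-deep in $S$, $y\in\overline S$ and $0<\e\le1$, then $y+\e(z-y)$ is $c\e\eta$-deep in $S$.
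\item If $R\subset S$ are convex and $|R|\ge\kappa|S|$, then $S-S\subset C\kappa^{-1}(R-R)$. Hence $\eta$-deep points of $R$ are $c\kappa\eta$-deep in $S$, and $\sup_S|\ell|\le C\kappa^{-1}\sup_R|\ell|$ for affine $\ell$.
\end{itemize}

Affine functions are solutions. We denote the interior Harnack inequality by
\begin{itemize}
\item[(H)] There are $\tau_0\in(0,1)$ and $C$ such that $\sup_{S_{\tau_0}}v\le C\inf_{S_{\tau_0}}v$ for every section $S\subset\Om$ and every solution $v\ge0$ in $S$.
\end{itemize}
It holds under \eqref{pinch} by \cite{CG}. We also need Maldonado's theorem. Below, $\frac12R$ is the dilation of $R$ by $\frac12$ about its barycenter, and $\mu(E)=|\nabla\phi(E)|$.

\begin{theorem}[\cite{M}; see also {\cite[Section 2]{L2}}]\label{mal}
Let $\Om'\subset\Om$ be a convex domain, and suppose that $\mu(R)\le K\mu(\frac12R)$ for all sections $R\Subset\Om'$. Then the inequality in {\rm(H)} holds for all sections $S\Subset\Om'$, with constants depending only on $n$ and $K$.
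\end{theorem}

\begin{lemma}\label{int}
Assume {\rm(H)}, and in {\rm(ii)} and {\rm(iii)} assume also {\rm(G2)}.
\begin{itemize}
\item[(i)] If $S=S(x,t)\subset\Om$ and $m\ge0$ is affine on $S$, then $|m-m(x)|\le C\e^\gamma m(x)$ on $S_\e$ for $0<\e\le1$. In particular, $x$ is deep in $S$ and $S_\e-x\subset C\e^\gamma(S-S)$.
\item[(ii)] If $z$ is $\eta$-deep in a section $S$, there is a section $R\subset S\cap\Om$ centered at $z$ with $|R|\ge c_\eta|S|$.
\item[(iii)] If $S$ is a normalized section, $B_{2r}(z)\subset S$, and $v\ge0$ is a solution in $B_{2r}(z)$, then $\sup_{B_r(z)}v\le C_r\inf_{B_r(z)}v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (H), $m\le Cm(x)$ on $S_{\tau_0}$, and hence on $S$ by \eqref{dil}. The usual iteration of (H) gives the decay of the oscillation.

(ii) Normalize $S=S(x,1)$ and put $f=\delta(x,\cdot)$. Since $0\le f<1$ on $S$ and $f(x)=0$, convexity gives $f(z)\le1-c_\eta$ and $|\nabla f(z)|\le C_\eta$. Hence $S\subset S(z,C_\eta)$. Let $h=\min\{1,\bar h(z)\}$. Then $|S(z,h)|\ge c_\eta$, by \eqref{dil} or by (G2). The affine function $1+f-\delta(z,\cdot)$ is nonnegative on $S(z,h)$. By (i),
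$$f\le f(z)+C\e^\gamma+\e<1\quad\text{on }S(z,\e h)$$
for a small $\e$ depending on $\eta$. Take $R=S(z,\e h)$.

(iii) Let $y\in B_r(z)$. By (ii) and (i), there is a section $R\subset B_r(y)$ centered at $y$ with $|R|\ge c_r$. Since $y$ is deep in $R_{\tau_0}$, this set contains a ball $B_{c_r}(y)$. Apply (H) in $R$, and chain these balls.
\end{proof}

By (iii), the values of a positive solution in $S\cap\Om$ at any two $\eta$-deep points of $S$ are comparable, with a constant $C_\eta$.

\section{Geometric properties of boundary sections}\label{s:geom}

In this section we assume only (G1). For interior sections, related equivalences between engulfing and doubling are proved in \cite{GH,FM}. Condition (G1) does not compare the heights of $R$ and $S$, so we measure distances by volume.

\begin{lemma}\label{growth}
\begin{itemize}
\item[(i)] If $S=S(x,1)\subset\Om$ is normalized, then $|\nabla\phi-\nabla\phi(x)|\le C$ in $S_\tau$.
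\item[(ii)] $\delta(x,x+r(y-x))\ge cr^{C}\delta(x,y)$ for $x\in\Om$, $y\in\Ob$ and $0<r\le1$.
\item[(iii)] If $R$ is a section, $E$ is convex, $R\subset E\subset\Ob$ and $|E|\le K|R|$, then $E\subset R_{C_K}$.
\item[(iv)] If $S\ne\Ob$ is a section, then $|S_\e|\le C\e^\gamma|S|$ for $0<\e\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S=S(x,t)$ and $\delta(x,y')=t$, and let $y\in S_\tau\setminus\{x\}$ lie on the segment $[x,y']$. The affine function $\ell=\delta(x,\cdot)-\delta(y,\cdot)$ satisfies $\ell(x)\le0\le\ell(y)$. Hence $\ell(y')\ge0$, that is, $\delta(y,y')\le t$. Choose $R=S(y,s)$ with $|R|=\kappa|S|$. By (G1), $R\subset S$, so $y'\notin R$ and $s\le t$. Thus $|\ell|\le t$ on $R$, and therefore
\begin{equation}\label{aff}
|\delta(x,\cdot)-\delta(y,\cdot)|\le Ct\quad\text{on }S.
\end{equation}
If $S\subset\Om$, every ray from $x$ reaches the level $t$. This proves (i).

(ii) Put $F(r)=\delta(x,x+r(y-x))$. If $0<F(r)\le\tau F(1)/2$, apply \eqref{aff} to the point $x+r(y-x)$ with $t=2F(r)/\tau$, and evaluate at $x$. This gives $rF'(r)-F(r)\le CF(r)$. Integration yields (ii).

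(iii) Let $R=S(y,s)$ have barycenter $Q$, and put $\ell=\delta(y,\cdot)-\delta(Q,\cdot)$. Then $\ell\le s$ on $R$ and $\ell(Q)\ge0$. Hence $|\ell|\le Cs$ on $R$ and $|\ell|\le C_Ks$ on $E$. For $z\in E$, the point $Q+c_K(z-Q)$ lies in $R$, where $\delta(Q,\cdot)\le Cs$. By (ii), $\delta(Q,z)\le C_Ks$, and so $\delta(y,z)<C_Ks$.

(iv) Let $L\ge2$ be twice the constant of (iii) for $K=2$. If $|R_L|\le2|R|$, then $R_L=R_{L/2}$, and connectedness forces $R_L=\Ob$. Thus $|S_{1/L}|\le|S|/2$ whenever $S\ne\Ob$. Now iterate.
\end{proof}

For $x\in\Om$ and $y\in\Ob$, define $V(x,y)=|S(x,\delta(x,y))|$, with $V(x,x)=0$. If $S$ is centered at $x$, then $y\in S$ implies $V(x,y)\le|S|$, and $V(x,y)<|S|$ implies $y\in S$. By (G1),
\begin{equation}\label{Vin}
y\in S_\tau\cap\Om,\quad V(y,z)<\kappa|S|\quad\Longrightarrow\quad z\in S .
\end{equation}

\begin{lemma}\label{metric}
For $x,y\in\Om$ and $z\in\Ob$,
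$$V(x,z)\le C\max\{V(x,y),V(y,z)\},\qquad V(y,x)\le CV(x,y).$$
There are a universal $\alpha\in(0,\frac1{2n}]$ and a continuous metric $\dd$ on $\Om$ with $cV^\alpha\le\dd\le CV^\alpha$.
\end{lemma}

\begin{proof}
Let $A=2\tau^{-n}\kappa^{-1}\max\{V(x,y),V(y,z)\}$. We may assume $0<A<|\Om|$. Choose $S$ centered at $x$ with $|S|=A$. Then $y\in S_\tau$ by \eqref{dil}, and $z\in S$ by \eqref{Vin}. Hence $V(x,z)\le A$.

For $y\ne x$, let $S=S(x,2\delta(x,y)/\tau)$, and let $R$ be centered at $y$ with $|R|=\kappa|S|$. Then $R\subset S\subset R_C$, by (G1) and Lemma \ref{growth}(iii). Hence $V(y,x)\le|R_C|\le CV(x,y)$.

Every sufficiently small power of a quasi-metric is comparable to a metric \cite{MS}. Continuity follows since $V(x,y)\to0$ as $y\to x$.
\end{proof}

\begin{lemma}\label{G1H}
Condition {\rm(G1)} implies {\rm(H)}.
\end{lemma}

\begin{proof}
Let $S=S(x,1)\subset\Om$ be normalized. By Lemma \ref{growth}(i), $\mu(S_\tau)\le C$ and $B_{c_0}(x)\subset S_\tau$ for a universal $c_0$. The set $\frac12S_\tau$ contains a closed ball $\overline B_c(Q)$. Let $b\in\p B_c(Q)$, and let $m$ be the midpoint of $[Q,b]$. The line through $Q$ and $b$ meets $\p S$ at two points, and at one of them $\delta(m,\cdot)\ge1-\tau$. By Lemma \ref{growth}(ii),
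$$c'\le\delta(m,Q)+\delta(m,b)=\phi(Q)+\phi(b)-2\phi(m)\le\delta(Q,b).$$
So $\nabla\phi(B_c(Q))$ contains a ball of universal radius, and $\mu(S_\tau)\le C\mu(\frac12S_\tau)$.

Thus $\mu$ is doubling on every section $R$ with $R_{1/\tau}\subset\Om$. By \eqref{dil}, this includes all sections contained in $\Om'=B_{c_0\tau/4}(x)$. Lemma \ref{growth}(ii) gives $S_\e\Subset\Om'$ for a universal $\e$. Now apply Theorem \ref{mal}.
\end{proof}

\section{Proof of the boundary Harnack inequality}\label{s:suff}

Here we assume (G1) and (G2). By Lemma \ref{G1H}, all parts of Lemma \ref{int} are available.

\subsection{Three ingredients and the proof of sufficiency}
The first ingredient replaces the boundary gradient estimates used in \cite{L1}.

\begin{lemma}\label{decay}
Let $x\in\Om$ and $S=W(x)_{4/\tau}$. Let $w\le1$ be a solution in $S\cap\Om$ with $\limsup w\le0$ at each point of $S\cap\p\Om$. Then $w(x)\le1-c$.
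\end{lemma}

The second is a chain estimate.

\begin{lemma}\label{chain}
Let $v>0$ be a solution in $S\cap\Om$, where $S$ is a section with barycenter $Q$. Then
$$\Big|\log\frac{v(z)}{v(Q)}\Big|\le C+C\log^+\frac{|S|}{|W(z)|}\qquad\text{for }z\in S_\tau\cap\Om.$$
\end{lemma}

The third is an abstract iteration, which uses no property of $\phi$. It combines the argument of \cite{CFMS} for the Carleson estimate with the box method of Bass and Burdzy \cite{BB}, in an analytic form close to that of De Silva and Savin \cite{DS}.

\begin{lemma}\label{iter}
Let $\dd$ be any metric on $\Om$, and let $U=\{z:\dd(y,z)<r\}$. Let $u,v,k$ be real functions on $U$, with $u$ bounded, $0\le u\le e^k$ and $v\ge e^{-k}$. Let $N_j=2^jN_0$ with $N_0\ge1$, and let $r_j>0$ satisfy $2\sum_{j\ge0}r_j<r$. Suppose that
\begin{equation}\label{hyp}
w\le0\text{ on }B\cap\{k\le N_j\}\quad\Longrightarrow\quad w(z)\le e^{-5N_j}\sup_Bw^+
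\end{equation}
whenever $w=u-a-bv$ with constants $a,b\ge0$, and $B=\{\dd(z,\cdot)\le r_j\}$ with $\dd(y,z)+r_j<r$. Then $u(y)\le(2e^{2N_0}+1)v(y)$.
\end{lemma}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Normalize $S$, and let $\dd$ be the metric of Lemma \ref{metric}. By the strong maximum principle we may assume that $u>0$ in $S\cap\Om$ and $u(P)=v(P)=1$.

Fix $y\in S_\tau\cap\Om$, and let $R\subset S$ be the section centered at $y$ with $|R|=\kappa|S|$. For a universal $r$ we have $U=\{\dd(y,\cdot)<r\}\subset R_\tau$. Since $\overline{R_\tau}$ is a compact subset of $S$, the function $u$ is bounded on $U$. The barycenter of $R$ is deep in $S$. Lemma \ref{int}(iii) in $S$ and Lemma \ref{chain} in $R$ therefore give
$$|\log u|,\ |\log v|\le k\ \text{ in }U,\qquad k(z)=A\big(1+\log^+|W(z)|^{-1}\big),\qquad A=C_\eta .$$

We verify \eqref{hyp} for $N_0\ge A$. If $z'\in B$ and $w(z')>0$, then $k(z')>N_j$, so $|W(z')|\le e^{1-N_j/A}$. Hence $W(z')_{4/\tau}\cap\Om$ lies in the ball
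$$B'=\{\dd(z',\cdot)\le s_j\},\qquad s_j=Ce^{-\alpha N_j/A}.$$
If $B'\subset B$, then $W(z')_{4/\tau}\subset\overline{R_\tau}\subset S$, and Lemma \ref{decay} gives $w(z')\le(1-c)\sup_{B'}w^+$. Applying this $m_j=\lceil5N_j/c\rceil$ times proves \eqref{hyp} with $r_j=m_js_j$. For $N_0$ large, depending only on $\eta$ and universal constants, we have $2\sum r_j<r$. Lemma \ref{iter} now gives $u(y)\le M_\eta v(y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holder}]
Let $R=S_{\tau^j}$ with $j\ge1$. Let $m$ and $m'$ be the infimum and supremum of $u/v$ on $R\cap\Om$; we may assume $m<m'$. One of the nonnegative solutions $u-mv$ and $m'v-u$, call it $w$, satisfies $w/v\ge(m'-m)/2$ at the barycenter of $R_\tau$. By (BH) for the pair $(v,w)$, we have $w/v\ge c(m'-m)$ on $R_\tau\cap\Om$. So the oscillation drops by a factor $1-c$ at each step. Its initial value is bounded by (BH).
\end{proof}

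\subsection{Proofs of the ingredients}

\begin{proof}[Proof of Lemma \ref{decay}]
Normalize $S$. Our barrier is a variant of a negative power of the Koszul--Vinberg characteristic function of a convex set. For $z\in S\cap\Om$, put
$$\Psi(z)=\inf\left(\frac{\ell_1(z)\cdots\ell_n(z)}{|\det(\nabla\ell_1,\dots,\nabla\ell_n)|}\right)^\alpha ,$$
where the infimum is over affine functions $\ell_i\ge0$ on $S$ with independent gradients. Since $n\alpha\le1$, the function $\Psi$ is concave, and hence continuous. Taking orthonormal gradients shows that $\Psi\le C\dist(\cdot,\p S)^\alpha$.

Fix $y\in W(x)$ and $\xi\in\p W(x)\cap\p\Om$. We claim that $w(y)\le A\Psi(y)$ for a large universal $A$. By \eqref{Vin}, $\{\dd(y,\cdot)<2c_1\}\subset S_{1/2}$ for a universal $c_1$. The function
$$w-A\Psi-\dd(y,\cdot)/c_1$$
can be positive only where $\dd(y,\cdot)<c_1$, and it has nonpositive upper limits on $S\cap\p\Om$. If the claim fails, it therefore attains a positive maximum at some $z\in S\cap\Om$ with $\dd(y,z)<c_1$.

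Lemma \ref{metric} gives $|W(z)|\le V(z,\xi)\le C$. By Lemma \ref{growth}(iv), there is a universal $c_2<1$ such that $\dd(z,\cdot)\le C|R|^\alpha<c_1$ on $R=W(z)_{c_2}$. In particular $R\subset S\cap\Om$.

The gradients of the affine functions $\ell\ge0$ on $S$ with $\ell(z)=1$ form a compact set. Choose $\ell_1,\dots,\ell_n$ in this class to maximize $|\det(\nabla\ell_i)|$. Then $\Psi(z)=|\det(\nabla\ell_i)|^{-\alpha}$ and $\Psi\le\Psi(z)\prod\ell_i^\alpha$. By Lemma \ref{int}(i), $0\le\ell_i\le C$ on $R$, so
\begin{equation}\label{RPsi}
|R|^\alpha\le C\Psi(z).
\end{equation}
By Cramer's rule, the gradient of any member of the class is a combination of the $\nabla\ell_i$ with coefficients in $[-1,1]$. Apply this to a supporting hyperplane of $\Om$ at a point $\xi'\in\p W(z)\cap\p\Om$. We find $\sum|\ell_i(\xi')-1|\ge1$, and hence
\begin{equation}\label{gain}
\sum_i\big(\sqrt{\ell_i(z')}-1\big)^2\ge c\qquad\text{at }z'=z+\tfrac12\tau_0c_2(\xi'-z)\in R_{\tau_0}.
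\end{equation}
Since $2n\alpha\le1$, the weighted arithmetic-geometric mean inequality gives
$$\prod\ell_i^\alpha-1\le2\alpha\sum(\sqrt{\ell_i}-1)=\alpha\sum(\ell_i-1)-\alpha\sum(\sqrt{\ell_i}-1)^2 .$$
By the maximality of $z$, we therefore have in $R$
$$\tilde w:=w(z)-w+C|R|^\alpha+\alpha A\Psi(z)\sum(\ell_i-1)\ \ge\ \alpha A\Psi(z)\sum(\sqrt{\ell_i}-1)^2 .$$
Thus $\tilde w$ is a nonnegative solution in $R$ with $\tilde w(z)=C|R|^\alpha$. By (H) and \eqref{gain}, $A\Psi(z)\le C|R|^\alpha$. For large $A$ this contradicts \eqref{RPsi}, and the claim follows.

Take $y=\xi+c_3(x-\xi)$, with $c_3$ universal and so small that $w(y)\le1/2$. The point $x$ is deep in $W(x)$, so both $x$ and $y$ are deep in $S$. Lemma \ref{int}(iii), applied to $1-w$, gives $1-w(x)\ge c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
Let $R\subset S$ be centered at $z$ with $|R|=\kappa|S|$, and let $Q_j$ be the barycenter of $R_{2^{-j}}$. Let $m\ge0$ be the first index with $R_{2^{-m}}\subset W(z)$. By Lemma \ref{growth}(iv), $m\le C+C\log^+(|S|/|W(z)|)$. The points $Q,Q_0$ are deep in $S$, the points $Q_j,Q_{j+1}$ are deep in $R_{2^{-j}}$, and $Q_m,z$ are deep in $R_{2^{-m}}$. Apply Lemma \ref{int}(iii) to each pair.
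\end{proof}

\begin{proof}[Proof of Lemma \ref{iter}]
Put $D_j=\{\dd(y,\cdot)\le\sum_{i\ge j}r_i\}$. We first show that $u\le2e^{N_0}$ on $D_0$. Suppose that this fails at $z_0$. If $u(z_j)>2e^{N_j}$, then \eqref{hyp} for $w=u-e^{N_j}$ gives a point $z_{j+1}$ with
$$\dd(z_j,z_{j+1})\le r_j,\qquad u(z_{j+1})>e^{6N_j}>2e^{N_{j+1}}.$$
Since $2\sum r_j<r$, the construction continues indefinitely inside $U$. This contradicts the boundedness of $u$.

Put $b_0=2e^{2N_0}$ and $b_{j+1}=b_j+2e^{-2N_j}$. We claim that $u\le b_jv$ on $D_j\cap\{k\le N_j\}$. For $j=0$ this follows from the first step. Suppose it holds for $j$, and let $z\in D_{j+1}$ with $k(z)\le N_{j+1}$. By \eqref{hyp},
$$u(z)-b_jv(z)\le2e^{N_0-5N_j}\le2e^{-2N_j}v(z).$$
This proves the claim. Finally, $y\in D_j\cap\{k\le N_j\}$ for large $j$, and $b_j\le b_0+1$.
\end{proof}

\section{Necessity of the geometric conditions}\label{s:nec}

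In this section we assume only (BH). Taking first $u=1$ and then $v=1$ in sections contained in $\Om$, we obtain (H).

\subsection{Consequences of the comparison theorem}
Write $d_\Om=\dist(\cdot,\p\Om)$, which is a concave function on $\Ob$. Let $X$ be the diffusion generated by $-L_\phi$, run until it leaves $\Om$. It is a bounded martingale, so it has a limit at its lifetime. Let $T_S$ be its exit time from $S\cap\Om$. For bounded Borel $f$, the function $y\mapsto\mathbb E_yf(X_{T_S})$ is a solution in $S\cap\Om$. Put
$$e_S(y)=\mathbb P_y(X_{T_S}\in\Om).$$
Call a section $S$ \emph{proper} if $\Om\not\subset\overline S$. Then $e_S>0$ in $S\cap\Om$; otherwise $e_S=0$.

The solutions corresponding to $f_j=\min\{1,jd_\Om\}$ increase to $e_S$. By Jensen's inequality they are at most $f_j$, so they are admissible. Hence (BH) also holds for $u=e_S$.

\begin{lemma}\label{cons}
Let $S=S(x,1)$ be proper and normalized, and let $P,P'$ be $\eta$-deep in $S_\tau$.
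\begin{itemize}
\item[(i)] If $u$ is admissible in $S$ or $u=e_S$, then $u\le C_\eta u(P)\dist(\cdot,\p S)$ in $S_\tau\cap\Om$.
\item[(ii)] Every positive solution $v$ in $S\cap\Om$ satisfies $v(P)\le M_\eta^2v(P')$.
\item[(iii)] The set $S\setminus\overline{S_{\tau/4}}$ contains a ball of universal radius.
\item[(iv)] If $S_\tau$ meets $\p\Om$, then $e_S\le1-c$ in $S_\tau\cap\Om$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $v$ in (BH) be the distance to a supporting hyperplane of $S$. For (ii), apply (BH) to $(e_S,v)$ with reference point $P$, and to $(e_S,1)$ with reference point $P'$.

For the rest, let $P$ be the barycenter of $S_{\tau/2}$. By the strong Markov property, there is $z\in\Om$ with $\delta(x,z)=\tau/2$ and $e_S(z)\ge e_S(P)/2$. By (i), $z$ is deep in $S$. So $\delta(x,\cdot)$ is universally Lipschitz in a ball of universal radius about $z$, and (iii) follows.

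For (iv), let $\xi\in S_\tau\cap\p\Om$. By (i), $e_S\le1/2$ at a point $\xi+c(P-\xi)$, which is deep in $S_\tau$. Apply (BH) to $(e_S,1-e_S)$ with this reference point.
\end{proof}

Apply (iv) to the sections $W(z)_{(2/\tau)^j}$, $j\ge1$. The strong Markov property gives
\begin{equation}\label{tail}
e_{W(z)_K}(z)\le CK^{-\gamma}\qquad\text{for }z\in\Om,\ K\ge1 .
\end{equation}

\subsection{Proof of (G2)}
Let $z$ be $\eta$-deep in $S$. We first reduce to the case where $S_{1/\tau}$ is proper. If it is not, then $|S|\ge\tau^n|\Om|$, so $z$ is $c\eta$-deep in $\Ob$. We then replace $S$ by $S(z,\frac\tau2\max_{\Ob}\delta(z,\cdot))$. This section contains $z+\frac\tau2(\Om-z)$, so it has volume at least $c|\Om|$, and $z$ is $c\eta$-deep in it.

Normalize $S$. Let $m$ be affine, with $m(z)=0$ and $\sup_S|m|=1$. By \eqref{dil}, $|m|\le C$ on $S_{1/\tau}$. Put $v(y)=\mathbb E_y|m(X_T)|$, where $T=T_{S_{1/\tau}}$. By Jensen's inequality, $v\ge|m|$. Since $|m|\ge1/2$ at some deep point of $S$, Lemma \ref{cons}(ii) gives $v(z)\ge c_\eta$. On the other hand, \eqref{dil} and \eqref{tail} give
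$$v(z)\le K\sup_{W(z)}|m|+CK^{-\gamma}.$$
Choosing $K$ large, we find $\sup_{W(z)}|m|\ge c_\eta$. So the convex set $W(z)$ has width at least $c_\eta$ in every direction. This proves (G2), and makes all of Lemma \ref{int} available.\qed

\subsection{Proof of (G1)}
Let $G$ be the Green's function of $L_\phi$ in $\Om$, obtained by exhaustion. It exists because $\max\phi-\phi$ is a positive strict supersolution. It is symmetric because $\Phi$ is divergence free. Comparison with multiples of $d_\Om$ shows that $G(\cdot,z)$ vanishes continuously on $\p\Om$.

Let $S$ be proper, put $S'=S_{\tau/4}$, and let $y\in S'_{\tau/2}\cap\Om$. Let $R$ be the largest section centered at $y$ and contained in $S$. We show that $|R|\ge c|S|$. This gives (G1), with $\tau^2/16$ in place of $\tau$, because $S_{1/2}$ is proper whenever $S\ne\Ob$.

Suppose that $|R|/|S|$ is small. Put $R'=R_{1/\tau}$ and $R''=R'_{4/\tau}$. Then $|R''|/|S|$ is small and $R''$ is proper. We choose five points of $\Om$.
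\begin{itemize}
\item $y'\in R\setminus\overline{S'}$, which exists by the maximality of $R$.
\item $z\notin\overline{S'}\cup\overline{R''}$, which exists by Lemma \ref{cons}(iii) for $S$.
\item $P\notin\overline{R''}$, deep in $S'_\tau$.
\item $Q\in S'_\tau$, deep in $R$. To find it, move from $y$ toward the barycenter of $R$ by the fraction $\tau^2/8$, and use $R\subset S$ and convexity.
\item $Q^*$ with $B_{2c}(Q^*)\subset R''\setminus\overline{R'}$, in coordinates that normalize $R''$. It exists by Lemma \ref{cons}(iii) for $R''$.
\end{itemize}
Put $g=G(Q,Q^*)$. By (BH) in $S'$, applied to $G(\cdot,y')$ and $G(\cdot,z)$,
\begin{equation}\label{g1}
G(y,y')\,G(P,z)\le C\,G(y',P)\,G(y,z).
\end{equation}
By (BH) in $R'$, with $v=G(\cdot,Q^*)$ and reference point $Q$,
\begin{equation}\label{g2}
G(y,z)\le C\,\frac{G(Q,z)\,G(y,Q^*)}g,\qquad G(y',P)\le C\,\frac{G(Q,P)\,G(y',Q^*)}g .
\end{equation}
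Next use Lemma \ref{int}(iii) in $R''$. It gives $G(Q,P)\le CG(Q^*,P)$. On the sphere $\p B_c(Q^*)$ it gives
$$G(\cdot,y')\ge cG(Q^*,y'),\qquad G(\cdot,Q^*)\le Cg .$$
For the last bound we chain from $Q$ to the sphere and then along the sphere, which is connected since $n\ge2$. The maximum principle in $\Om\setminus B_c(Q^*)$ now yields
\begin{equation}\label{g3}
G(Q,P)\le Cg,\qquad \frac{G(y,Q^*)\,G(y',Q^*)}g\le C\,G(y,y').
\end{equation}
Substituting \eqref{g2} and \eqref{g3} in \eqref{g1}, we obtain $G(P,z)\le CG(Q,z)$. By Lemma \ref{cons}(i), $Q$ is deep in $S'$.

Thus $Q$ is deep in both $R$ and $S'$. Lemma \ref{int}(ii) provides sections $E\subset R\cap\Om$ and $E'\subset S'\cap\Om$, both centered at $Q$, with $|E|\ge c|R|$ and $|E'|\ge c|S|$. By \eqref{dil}, $E=E'_\e$ with $\e^n\le C|R|/|S|$. By Lemma \ref{int}(i),
$$R-Q\subset C(E-E)\subset C\e^\gamma(S'-S').$$
For small $\e$ this gives $R\subset S'$, which contradicts the choice of $y'$. The proof of Theorem \ref{main} is complete.\qed

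\section{Applications and a counterexample}\label{s:app}

Throughout this section \eqref{pinch} holds. We use the standard bound $|S(x,t)|\ge ct^{n/2}$ for sections contained in $\Om$. We also use
\begin{equation}\label{vol}
|E|\le C\big(\osc_E(\phi-\ell)\big)^{n/2}\qquad\text{for convex }E\subset\Ob\text{ and affine }\ell .
\end{equation}
This follows by estimating the gradient image of half of the John ellipsoid of $E$.

\subsection{Proof of Corollary \ref{examples}}
In both cases $\phi\in C^1(\Ob)$, by \cite[Lemma 3.6]{L1} and \cite{C2}. It suffices to check (G1) and (G2) for $S=S(x,t)$ with $t\le C$. Constants may depend on $\tau$.

(a) We use the following facts from \cite[Theorems 2.8 and 3.5, Lemmas 3.6 and 4.4, Proposition 4.1]{L1}, valid for centers in $\Ob$.
\begin{itemize}
\item $|S|$ is comparable to $t^{n/2}$, and $\bar h\ge cd_\Om^2$.
\item If $y\in S$, then $S\subset S(y,Ct)$. If $y\in S_a$ with $a<1$, then $S(y,c_at)\subset S$.
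\item A section of height $t$ centered on $\p\Om$ contains a point where $d_\Om\ge c\sqrt t$.
\end{itemize}
The first two give (G1) for every $\tau<1$. Let $z$ be $\eta$-deep in $S$. Then $z\in S_{1-c_\eta}$, so $S(z,c_\eta t)\subset S$. This proves (G2) if $S\subset\Om$. Otherwise take $x_0\in S\cap\p\Om$. Then $z$ is $c\eta$-deep in $S(x_0,Ct)$, and the concavity of $d_\Om$ gives $d_\Om(z)\ge c_\eta\sqrt t$. Hence $\bar h(z)\ge c_\eta t$, and (G2) follows.

(b) Extend $\phi$ to $\R^n$ as the supremum of its tangent planes. For $x\in\Ob$, let $Z(x,h)=\{\phi<\ell\}\subset\R^n$, where $\ell$ is affine, $\ell(x)=\phi(x)+h$, and $x$ is the barycenter of this set. Caffarelli's theory \cite{C2}, in the form of \cite[Sections 2 and 3]{JS}, gives $\ell-\phi\le Ch$ and
\begin{gather*}
S(x,h)\subset Z(x,Ch),\qquad |Z(x,h)|\,|Z(x,h)\cap\Om|\le Ch^n,\\
Z(y,ch)\subset\tfrac12Z(x,h)\quad\text{for }y\in\Ob\cap\tfrac14Z(x,h).
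\end{gather*}
Choose $Z=Z(x,Ct)$ with $S\subset\frac14Z$, and normalize $Z$. Then $\delta(x,\cdot)$ is $Ct$-Lipschitz in $\frac12Z$. Iterating the last inclusion gives $\diam S(y,\e t)\le C\e^\gamma$ for $y\in S$ and small $\e$. Hence $S(y,ct)\subset S\subset S(y,Ct)$ for $y\in S_\tau$, which proves (G1).

If $S$ contains a point $x_0\in\p\Om$, the same inclusion gives $S(x_0,ct)\subset S_2$. So in all cases $|S|\ge ct^{n/2}$, and therefore $|S|\ge c|Z|$. An $\eta$-deep point $z$ of $S$ thus has normalized distance at least $c\eta$ from $\p\Om$. The diameter bound gives $\bar h(z)\ge c_\eta t$, and (G2) follows.

For $n=2$ and for $C^{1,1}$ domains, the volume bound in (b) is proved in \cite{C2} and \cite[Section 2]{CLW}. If $\det D^2\phi$ is constant, Collins and Tong \cite[Theorem 3.1]{CT} proved that
$$t^{-n/2}\,\big|\{y\in\Om:(y-x_0)\cdot(\nabla\phi(y)-\nabla\phi(x_0))\le t\}\big|$$
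is nonincreasing in $t$. This set lies in $\overline{S(x_0,t)}$ and equals $\Om$ for large $t$, which gives the bound.

Finally, let $x_0\in\p\Om$. As $x\to x_0$, we have $\delta(x,\cdot)\to\delta(x_0,\cdot)$ uniformly. Since $\tau<1$ is arbitrary, (BH) passes to sections centered at $x_0$. The reference point in \cite{L1} satisfies $\delta(x_0,P)=t/4$ and $d_\Om(P)\ge c\sqrt t$. Then $S(P,ct)\subset S(x_0,t/2)\cap\Om$, so $P$ is deep in $S(x_0,t/2)$. Thus (a) contains the statements of \cite{L1}.\qed

\subsection{Proof of Theorem \ref{dirichlet}}
Constants may now depend on the data listed in the theorem. We may assume $u>0$ and $u(P)=v(P)=1$. By Lemma \ref{int}(i), $W(z)$ lies in a cap of height $Cd_\Om(z)$, so
\begin{equation}\label{Wsmall}
\diam W(z)\le\omega(Cd_\Om(z)).
\end{equation}
On compact subsets of $\Om$, the height $\bar h$ is bounded below in terms of the data. In case (a) this is Caffarelli's strict convexity theorem \cite{C1}, and in case (b) it follows from \eqref{hd} below. By (H) and Lemma \ref{int}(i), $|\log u|$ and $|\log v|$ are then bounded in terms of the data on compact subsets of $\Om\cap B_r(x_0)$.

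We apply Lemma \ref{iter} with the Euclidean metric in $U=\Om\cap B_{r/4}(y)$, where $y\in\Om\cap B_{r/2}(x_0)$. Let $w$ be as in that lemma. Given $z$, let $\ell$ be the distance to the supporting hyperplane at a nearest boundary point. Comparing $w$ with a multiple of $\ell$ in the cap $\{\ell\le s\}$, we get
\begin{equation}\label{cap}
w(z)\le\frac{d_\Om(z)}s\sup_{\Om\cap\overline B_{\omega(s)}(z)}w^+\qquad\text{if }d_\Om(z)\le s\text{ and }\overline B_{\omega(s)}(z)\subset B_{r/4}(y).
\end{equation}
It remains to bound the length of Harnack chains from points $z\in U$ with $d_\Om(z)$ small.

\smallskip
\emph{Case} (a). We follow a ray in the gradient image. By \eqref{Wsmall}, $W(z)\ne\Om$, so $\nabla\phi(z)\ne0$. Write $\nabla\phi(z)=-a_*\nabla\ell$, where $a_*>0$ and $\ell$ is now the distance to the supporting hyperplane with that normal. For $0\le a\le a_*$, let $z_a$ minimize $\phi+a\ell$ on $\Ob$. The minimum of this function on $\p\Om$ is $0$, and its value at $z$ is negative. Hence $z_a\in\Om$, and
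$$\bar h(z_a)=-(\phi+a\ell)(z_a),\qquad z\in W(z_a)=\{\phi+a\ell<0\}.$$
The closure of $W(z_a)$ meets $\{\ell=0\}$, so
\begin{equation}\label{elld}
d_\Om(z_a)\le\ell(z_a)\le\omega(Cd_\Om(z_a)).
\end{equation}
The function $\ell(z_a)$ is continuous and nonincreasing in $a$. Also $\ell(z_0)\ge c$, since $z_0$ is deep in $W(z_0)=\Om$. For $b<a$,
\begin{align*}
\bar h(z_b)&\ge-(\phi+b\ell)(z_a)>(a-b)\,\ell(z_a),\\
\delta(z_b,z_a)&\le(\nabla\phi(z_a)-\nabla\phi(z_b))\cdot(z_a-z_b)=(a-b)(\ell(z_b)-\ell(z_a)).
\end{align*}
Thus $z_a\in W(z_b)_{\tau_0}$ whenever $\ell(z_b)\le(1+\tau_0)\ell(z_a)$.

Fix a small $s_*$. As long as $\ell(z_a)\le s_*$, \eqref{Wsmall} gives $W(z_a)\subset B_{7r/8}(x_0)$. In at most $C\log(1/d_\Om(z))$ applications of (H), we reach a point with $\ell(z_a)=s_*$. There $d_\Om\ge c$ by \eqref{elld}. Therefore
$$|\log u|,\ |\log v|\le k:=A\big(1+\log^+(1/d_\Om)\big)\quad\text{in }U,$$
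with $A\ge1$ depending on the data.

Take $N_0=2^{m+2}A$ and $s_j=e^{-N_j/(4A)}=e^{-2^{m+j}}$. Where $k>N_j$ we have $d_\Om\le s_j^2$. So $\lceil20A\rceil$ applications of \eqref{cap} with $s=s_j$ give \eqref{hyp}, with $r_j=\lceil20A\rceil\,\omega(s_j)$. By hypothesis, $2\sum r_j<r/4$ for large $m$. Lemma \ref{iter} proves \eqref{fixed}.

\smallskip
\emph{Case} (b). Savin and Zhang \cite{SZ} proved that, under these hypotheses, $\|\phi\|_{C^{1,\nu}(\Ob)}\le C$ for some $\nu\in(0,1)$ depending on the data. We first show, by the volume argument familiar from Caffarelli's work on strict convexity, that
\begin{equation}\label{hd}
\bar h\ge c\,d_\Om^2 .
\end{equation}
Let $h=\bar h(z)$ be small. Choose coordinates in which $\delta(z,\cdot)|_{\p\Om}$ is minimal at $0$ and $e_n$ is the inner normal there. This restriction has bounded $C^2$ norm. So $S(z,2h)$ contains $0$, $z$, and boundary points $c\sqrt h\,e_i+O(h)e_n$ for $i<n$. The simplex that they span has volume at least $ch^{(n-1)/2}(z_n-C\sqrt h)$. By \eqref{vol}, $d_\Om(z)\le z_n\le C\sqrt h$, which is \eqref{hd}.

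Consider the part of an inner normal on which $\sigma\le d_\Om\le2\sigma$. The derivative of $\phi$ along it increases by at most $C\sigma^\nu$. Divide it into at most $2m$ intervals, each of length at most $\sigma/m$, on each of which the derivative increases by at most $C\sigma^\nu/m$. Consecutive endpoints satisfy $\delta\le C\sigma^{1+\nu}/m^2$. By \eqref{hd}, this is less than $\tau_0\bar h$ if $m=\lceil C\sigma^{-(1-\nu)/2}\rceil$. By \eqref{Wsmall}, the corresponding sections lie in $B_r(x_0)$ for small $\sigma$. Summing over dyadic $\sigma$, we obtain
$$|\log u|,\ |\log v|\le k:=A\,d_\Om^{-(1-\nu)/2}\quad\text{in }U .$$
Where $k>N_j$ we have $d_\Om\le s_j:=(A/N_j)^{2/(1-\nu)}$. Uniform convexity gives $\omega(s)\le C\sqrt s$. So $\lceil8N_j\rceil$ applications of \eqref{cap} with $s=2s_j$ give \eqref{hyp}, with $r_j=CN_j^{-\nu/(1-\nu)}$. For large $N_0$, Lemma \ref{iter} again proves \eqref{fixed}.\qed

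\begin{remark}\label{facet}
Let $n\ge3$, and let $\Om$ coincide with $\{x_n>0\}$ near $0$. Let $\det D^2\phi=1$ in $\Om$ and $\phi=0$ on $\p\Om$. Then $u=x\cdot\nabla\phi-2\phi$ is a solution. By convexity, $\phi(x)\le x\cdot\nabla\phi(x)\le\phi(2x)-\phi(x)$ near $0$, so $-\phi\le u\le-3\phi$ there. If \eqref{fixed} held with $v=x_n$, then $|\phi|\le Ch$ on a box of volume $ch$. This contradicts \eqref{vol} as $h\to0$. So \eqref{fixed} fails at a flat face.
\end{remark}

\subsection{Proof of Theorem \ref{alone}}

\begin{proof}[Proof of {\rm(i)}]
The domain $U=\Om\cap B_r(x_0)$ is strictly convex. Uniformize the metric $D^2\phi$ by a conformal diffeomorphism $F:D\to U$, where $D$ is the disk or the plane. Our equation becomes
$$\operatorname{div}(\sigma\nabla(u\circ F))=0,\qquad \sigma=\sqrt{\det D^2\phi}\circ F,$$
which is uniformly elliptic. The components of $F$ are bounded nonconstant solutions, so $D$ is the disk by Liouville's theorem.

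We show that $F$ extends continuously to $\overline D$, by a classical argument for harmonic mappings. By the Fatou theorem of \cite{CFMS}, $F$ has radial limits $F^*$ on a set of full elliptic measure, which is dense, and $F$ is the integral of $F^*$ against elliptic measure. Since $F$ is a homeomorphism, its boundary cluster values lie on $\p U$, and $F^*$ is weakly monotone for the cyclic order. So $F^*$ has one-sided limits $a,b$ at each $\zeta\in\p D$. Elliptic measure has no atoms, so the cluster set of $F$ at $\zeta$ lies in $[a,b]\cap\p U=\{a,b\}$. Being connected, it is a single point.

Let $K\subset\overline D$ be the preimage of $\overline B_{r/2}(x_0)$, and let $g$ be the Green's function in $D$ with a fixed pole. Near $K\cap\p D$, the function $u\circ F$ vanishes continuously on $\p D$. The comparison theorem of \cite{CFMS} gives $u\circ F\le Cu(P)g$ near $K\cap\p D$, and the maximum principle gives $v\circ F\ge cv(P)g$ there. The interior Harnack inequality covers the rest of $K$.
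\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We use a Pogorelov-type ansatz to imitate the classical domains with rooms and corridors. The operator will have thin tunnels along $\p\Om$ that are much easier to travel along than to leave.

\emph{The potential.} Write $x=(x_1,y,x_n)$ with $y\in\R^{n-2}$, and put $s=x_n-|y|^2$. Let $\Om\subset\{x_1^2<s<s_0\}$ be a smooth uniformly convex domain that coincides with the paraboloid $\{x_1^2<s\}$ near $0$. Here $s_0$ is small. Put $p_-=\frac{2n+1}8$, $p_+=\frac{n+1}2$, and
$$a(s)=s^{p(s)},\quad p(s)=\frac{p_++p_-}2+\frac{p_+-p_-}2\sin\log s,\quad J(s)=\Big((n-1)\int_s^1\frac{dt}{a(t)}\Big)^{\frac1{n-1}}.$$
Define
$$\phi(x)=F(s)+\tfrac12a(s)x_1^2,\qquad F'=-J,\qquad\text{so that }F''=\frac1{aJ^{n-2}}.$$
We have $s|a'|\le Ca|\log s|$ and $s^2|a''|\le Ca|\log s|^2$. Hence $a$ and $J$ vary by bounded factors on each layer
$$I_\sigma=\{|s-\sigma|<\sigma/|\log\sigma|\}.$$
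Since $p\le p_+$, we have $J\le Cs^{-1/2}$. Integrating over the next layer centered where $p=p_+$ shows that $J=s^{-1/2+o(1)}$ as $s\to0$. In particular $\phi\in C(\Ob)$, and $F$ is a Lipschitz function of $\sqrt s$. The square root of the smooth nonnegative function $s|_{\p\Om}$ is Lipschitz, and $a(s)x_1^2$ has bounded gradient. So $\phi|_{\p\Om}$ is Lipschitz.

A direct computation gives $D^2\phi=a(dx_1+b\,ds)^2+Q\,ds^2+2K|dy|^2$, where
$$b=\frac{a'x_1}a,\qquad K=J-\frac{a'x_1^2}2,\qquad Q=F''+x_1^2\Big(\frac{a''}2-\frac{a'^2}a\Big).$$
Since $x_1^2<s$ and $a^2J^{n-2}/s\le Cs^{1/4}$, we have $K=(1+o(1))J$ and $Q=(1+o(1))F''$. For small $s_0$, therefore, $D^2\phi>0$ and
$$\det D^2\phi=aQ(2K)^{n-2}=2^{n-2}(1+o(1)).$$

\emph{Rescaling.} In the variables $(x_1,y,s)$, the equation $L_\phi u=0$ reads
$$\frac{u_{11}}a+\frac{u_{ss}-2bu_{1s}+b^2u_{11}}Q+\frac{\Delta_yu}{2K}-\frac{n-2}Ku_s=0 .$$
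In $I_\sigma$, put $h=\sigma a(\sigma)$ and
$$x_1=\sqrt\sigma\,X,\qquad y=\sqrt{h/J(\sigma)}\,Y,\qquad s=\sigma+\sqrt{h/F''(\sigma)}\,Z .$$
After multiplication by $h$, the equation is uniformly elliptic with bounded drift, uniformly in $\sigma$. Indeed, the rescaled $b$ is $O(\sigma^{1/8}|\log\sigma|)$, and the drift points in the $Z$ direction and has size $O(\sqrt{\sigma/J^n})$. For $|y|$ small, the layer becomes $\{|X|<1+o(1),\ |Z|<N_\sigma\}$, where
$$N_\sigma=\sigma^{n/4-p(\sigma)+o(1)}\to\infty .$$

\emph{The solutions.} Let $\sigma\to0$ along the points where $p(\sigma)=p_-$. Let $u_\sigma$ be a multiple of the Green's function of $\Om$ with pole at a point where $x_1=0$, $s=\sigma$ and $|y|=2r$. The pole lies outside $B_r$. Choose the multiple so that the maximum of $u_\sigma$ on the rescaled sphere of radius $1/4$ about the pole is $1$. Then $u_\sigma\le1$ outside that sphere.

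The rescaled distance from the pole to $\sigma e_n$ is $2r\sqrt{J/h}=\sigma^{-(2n+13)/16+o(1)}$. The Krylov--Safonov Harnack inequality along a chain of balls gives
$$u_\sigma(\sigma e_n)\ge\exp\big(-\sigma^{-(2n+13)/16+o(1)}\big).$$
Next let $\sigma'=e^\pi\sigma$, so that $p(\sigma')=p_+$. In the variables of $I_{\sigma'}$, the function $(9-X^2)\cosh(cZ)$ is a supersolution for a small $c$ independent of $\sigma$. Hence $u_\sigma\le Ce^{-cN_{\sigma'}}$ on $\Om\cap\{s=\sigma'\}$. By the maximum principle, the same bound holds in $\Om\cap\{s>\sigma'\}$. So for each fixed $P\in\Om$,
$$u_\sigma(P)\le\exp\big(-\sigma^{-(4n+8)/16+o(1)}\big).$$
Since $4n+8>2n+13$ for $n\ge3$, we conclude that $u_\sigma(\sigma e_n)/u_\sigma(P)\to\infty$.
\end{proof}

\end{document}
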